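\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{ex}{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[The Erd\H{o}s--Wintner Theorem for Zeckendorf Expansions]
{A Short Proof of the Erd\H{o}s--Wintner Theorem for Zeckendorf Expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2020 Drmota and Verwee showed that a function which is additive with
respect to the Zeckendorf expansion possesses a limit law exactly when
$\sum f(F_j)$ and $\sum f(F_j)^2$ are convergent. We give a short elementary
proof. It rests on one telescoping identity, applied once to the
characteristic functions and once to their squared moduli, and it needs
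neither matrix products nor the analysis of a non-linear recurrence. The same
argument yields the effective version of the theorem in a sharper form.
\end{abstract}

\maketitle

\section{Introduction}

A real-valued arithmetic function $f$ is said to have the distribution
function $G$ if $G$ is a probability distribution function and
\[
G_N(y):=\frac1N\,\#\{n<N: f(n)\le y\}\longrightarrow G(y)\qquad(N\to\infty)
\]
at every continuity point $y$ of $G$. For additive functions, Erd\H{o}s and
Wintner \cite{EW} characterized this property by the convergence of three
series. For functions that are additive in the digits of $n$, two series are
enough. This is due to Delange \cite{D} for $q$-ary expansions and to Coquet
\cite{Co} for Cantor expansions with bounded quotients. In both cases the
digits are independent and the characteristic functions factorize.

The digits of the Zeckendorf expansion are dependent, and a recurrence of
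order two takes the place of the factorization. Here Barat and Grabner
\cite{BG} found a sufficient condition, and Drmota and Verwee
\cite[Theorem~7]{DV} obtained the complete criterion. Their proof has five
ingredients: a perturbation analysis of a non-linear recurrence for quotients
of exponential sums, a bound for the spectral norm of products of two transfer
matrices, a separate argument showing that $f(F_j)\to0$, a second moment
computation, and the discrepancy of the multiples of the golden ratio.
Recently Verwee \cite{V2} extended the criterion to a family of recurrent
bases of order two. He derives sufficiency from a theorem on
$\ell^2$-perturbed matrix products, and necessity from the first three
ingredients.

The aim of this note is to prove the theorem of Drmota and Verwee without any
of these tools. The recurrence exhibits each characteristic function as a
centre of mass of two points. The corresponding variances telescope, so the
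differences of consecutive characteristic functions are square summable
\emph{whatever the values $f(F_j)$ may be}. This fact gives the necessity of
$\sum f(F_j)^2<\infty$. It also allows us to treat the recurrence as if it had
order one, which settles the other implications.

The whole proof is contained in Section~\ref{sec:main}; L\'evy's continuity
theorem is the only result from probability theory that it uses. The rest of
the note is a supplement on rates of convergence, first for the Zeckendorf
expansion (Section~\ref{sec:eff}) and then for $q$-ary and Cantor expansions
(Section~\ref{sec:cantor}).

Several of our steps have precedents. The recurrence is the starting point of
\cite{BG,DV,V2}; compare also \cite{CRT} for Ostrowski expansions. The weights
in \eqref{eq:mean} come from the left Perron eigenvector of the Fibonacci
matrix, and the drift in this direction is isolated, in matrix language, in
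\cite{V1,V2}. Lemma~\ref{le:energy} is modelled on the classical proof that a
bounded martingale has square summable increments. Lemma~\ref{le:N} is a form
of the usual block decomposition (see \cite[Proposition~3]{D},
\cite[Lemma~3]{BG} and \cite{V2}). Finally, averaging $1-\cos tx$ over $t$ is
a standard device, which appears in Tenenbaum's argument in
\cite[Appendix~A]{DV}.

\section{Zeckendorf Digital Expansions}

Let $F_1=F_2=1$, $F_{k+1}=F_k+F_{k-1}$ be the Fibonacci numbers and put
$\gamma=(1+\sqrt5)/2$. We will use the familiar relations
\begin{equation}\label{eq:fib}
\gamma^k=\gamma F_k+F_{k-1},\qquad \gamma^{k-2}\le F_k\le\gamma^{k-1},\qquad
\sqrt5\,F_k=\gamma^k-(-\gamma)^{-k}.
\end{equation}
Each integer $n\ge0$ can be written in exactly one way as
$n=\sum_{j\ge2}\delta_jF_j$ with $\delta_j\in\{0,1\}$ and
$\delta_j\delta_{j+1}=0$. We call $f$ \emph{Z-additive} if
$f(n)=\sum_{j\ge2}\delta_jf(F_j)$ for all $n\ge 0$.

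\subsection{The Zeckendorf Erd\H{o}s--Wintner theorem}\label{sec:main}

\begin{theo}[Drmota and Verwee \cite{DV}]\label{th:main}
For a real-valued Z-additive function $f$ to have a distribution function it
is necessary and sufficient that both series
\begin{equation}\label{eq:series}
\sum_{j\ge2}f(F_j)\qquad\text{and}\qquad\sum_{j\ge2}f(F_j)^2
\end{equation}
be convergent. The characteristic function $\varphi$ of the limit law then
satisfies
\begin{equation}\label{eq:product}
\varphi(t)=\frac{\sqrt5}{\gamma}\prod_{j\ge2}\frac{r_j(t)}{\gamma},
\qquad\text{where}\quad r_2(t)=1,\quad
r_{j+1}(t)=1+\frac{e^{itf(F_j)}}{r_j(t)},
\end{equation}
for every $t$ at which no $r_j$ vanishes. This includes all $t$ close to $0$.
\end{theo}

We recall L\'evy's theorem \cite[Section~XV.3]{Fe}. If a sequence of
characteristic functions converges pointwise to a function $\varphi$ that is
continuous at $0$, then the distributions converge weakly to a probability law
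with characteristic function $\varphi$. Conversely, weak convergence to a
probability law implies locally uniform convergence of the characteristic
functions.

For real $t$, which we usually omit from the notation, put
\[
a_k=f(F_k),\quad z_k=e^{ita_k},\quad S(N)=\sum_{0\le n<N}e^{itf(n)},\quad
u_k=\frac{S(F_k)}{F_k},\quad \Delta_k=|u_k-u_{k-1}|.
\]
Thus $\varphi_N=S(N)/N$ is the characteristic function of $G_N$, and we have
$|u_k|\le1$ and $u_1=u_2=1$. Let $k\ge2$. Since $f(F_k+n)=a_k+f(n)$ for
$0\le n<F_{k-1}$,
\begin{equation}\label{eq:split}
S(F_k+M)=S(F_k)+z_kS(M)\qquad(0\le M\le F_{k-1}),
\end{equation}
and in particular
\begin{equation}\label{eq:rec}
F_{k+1}u_{k+1}=F_ku_k+F_{k-1}z_ku_{k-1}.
\end{equation}
Next let $\rho_k=\gamma^{-k}F_{k-1}\in(0,1)$. For any sequence $x=(x_k)$ we
form the convex combinations
\begin{equation}\label{eq:mean}
\langle x\rangle_k:=(1-\rho_k)x_k+\rho_kx_{k-1}
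=\gamma^{1-k}F_kx_k+\gamma^{-k}F_{k-1}x_{k-1}.
\end{equation}
As $\gamma-\gamma^{-1}=1$, they satisfy
\begin{equation}\label{eq:tel}
\langle x\rangle_{k+1}-\langle x\rangle_k
=\gamma^{-k}\bigl(F_{k+1}x_{k+1}-F_kx_k-F_{k-1}x_{k-1}\bigr).
\end{equation}
We apply this identity first to $x_k=|u_k|^2$.

\begin{lemma}\label{le:energy}
For every real-valued Z-additive $f$ and every real $t$,
\[
\sum_{k\ge2}\Delta_k^2\le5\qquad\text{and}\qquad
\sum_{k\ge2}|z_k-1|^2\,|u_{k-1}|^2\le45.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:rec}, $u_{k+1}$ is the centre of mass of the points $u_k$ and
$z_ku_{k-1}$ with masses $F_k$ and $F_{k-1}$. Since $|z_k|=1$, the usual
formula for the variance reads
\[
F_k|u_k-u_{k+1}|^2+F_{k-1}|z_ku_{k-1}-u_{k+1}|^2
=F_k|u_k|^2+F_{k-1}|u_{k-1}|^2-F_{k+1}|u_{k+1}|^2.
\]
Divide by $\gamma^k$ and sum over $k\ge2$. By \eqref{eq:tel} the right-hand
side telescopes, with partial sums at most $\langle|u|^2\rangle_2=1$. Because
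$F_k\ge F_{k-1}\ge\gamma^{k-3}$, we get
\[
\sum_{k\ge2}\bigl(\Delta_{k+1}^2+|z_ku_{k-1}-u_{k+1}|^2\bigr)\le\gamma^3<5.
\]
As $\Delta_2=0$, this gives the first bound. The second follows from the
triangle inequality in $\ell^2$, since
$|(z_k-1)u_{k-1}|\le|z_ku_{k-1}-u_{k+1}|+\Delta_{k+1}+\Delta_k$.
\end{proof}

Now we apply \eqref{eq:tel} to $x_k=u_k$. By \eqref{eq:rec}, the convex
combinations $w_k:=\langle u\rangle_k$ satisfy
\begin{equation}\label{eq:w}
w_{k+1}=w_k+\rho_k(z_k-1)u_{k-1},\qquad |w_k|\le 1,\qquad
|w_k-u_k|+|w_k-u_{k-1}|=\Delta_k.
\end{equation}
We centre them by setting
\[
v_k=e^{-it\mu_k}w_k,\qquad\text{where}\quad\mu_k=\sum_{2\le j<k}\rho_ja_j.
\]

\begin{lemma}\label{le:centre}
Suppose that $\sum a_k^2<\infty$. Then $v_k(t)$ converges locally uniformly to
a continuous function $v(t)$. Moreover, $(\mu_k)$ converges if and only if
$\sum a_k$ does.
\end{lemma}

\begin{proof}
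Write $\theta=ta_k$. From \eqref{eq:w} we obtain
\[
w_{k+1}-e^{i\rho_k\theta}w_k
=\bigl(1+\rho_k(e^{i\theta}-1)-e^{i\rho_k\theta}\bigr)w_k
+\rho_k(e^{i\theta}-1)(u_{k-1}-w_k).
\]
The first bracket has modulus at most $\theta^2$, because
$|e^{ix}-1-ix|\le x^2/2$ for real $x$. Hence
\begin{equation}\label{eq:step}
|v_{k+1}-v_k|\le t^2a_k^2+|ta_k|\Delta_k.
\end{equation}
By Lemma~\ref{le:energy} and the Cauchy--Schwarz inequality, the sum of these
bounds over $k\ge K$ is at most $t^2\sigma_K^2+\sqrt5\,|t|\sigma_K$, where
$\sigma_K^2=\sum_{k\ge K}a_k^2\to0$. This proves the first assertion. The
second holds because $(a_k)$ is bounded and
$\rho_k=(\gamma\sqrt5)^{-1}+O(\gamma^{-2k})$.
\end{proof}

The last lemma leads from Fibonacci numbers to arbitrary $N$.

\begin{lemma}\label{le:N}
If $F_L\le N<F_{L+1}$, then for every $c\in\mathbb C$
\[
|\varphi_N-c|\le\sum_{k=2}^{L}\gamma^{k-L+1}\bigl(|u_k-c|+|z_k-1|\bigr).
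\]
\end{lemma}

\begin{proof}
Write $N=F_L+M$ with $0\le M<F_{L-1}$. By \eqref{eq:split} and
$|S(M)|\le F_L$,
\[
|S(N)-cN|\le F_L\bigl(|u_L-c|+|z_L-1|\bigr)+|S(M)-cM|.
\]
Repeat this with $M$ in place of $N$ until the remainder is $0$; each index
occurs at most once. Then divide by $N$ and use $F_k/N\le\gamma^{k-L+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\emph{Sufficiency.} Let both series \eqref{eq:series} converge. By
Lemma~\ref{le:centre}, $\mu_k$ has a limit $\mu$, and $w_k(t)$ tends to the
continuous function $\varphi(t):=e^{it\mu}v(t)$. So does $u_k(t)$, since
$|u_k-w_k|\le\Delta_k\to0$. As $z_k\to1$, Lemma~\ref{le:N} with $c=\varphi(t)$
shows that $\varphi_N(t)\to\varphi(t)$, and L\'evy's theorem applies.

\emph{Necessity.} Let $f$ have a limit law, with characteristic function
$\varphi$. Then $u_k$, and therefore $w_k$, tends to $\varphi$ locally
uniformly. Choose $\tau>0$ and $K\ge2$ such that $|u_{k-1}(t)|\ge\frac12$ for
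$0\le t\le\tau$ and $k\ge K$. For these $t$, Lemma~\ref{le:energy} gives
$\sum_{k\ge K}(1-\cos ta_k)\le90$. Averaging over $[0,\tau]$ we find
\[
\sum_{k\ge K}\Bigl(1-\frac{\sin\tau a_k}{\tau a_k}\Bigr)\le90,
\]
where terms with $a_k=0$ are read as $0$. Since
$1-(\sin x)/x\gg\min\{1,x^2\}$, it follows that $\sum a_k^2<\infty$.

Lemma~\ref{le:centre} now applies, and $|v|=|\varphi|\ge\frac12$ on
$[0,\tau]$. Hence $e^{it\mu_k}=w_k/v_k$ converges uniformly on this interval,
that is,
\[
2\sin\bigl(\tfrac12\min\{\pi,\tau|\mu_k-\mu_l|\}\bigr)
=\max_{0\le t\le\tau}|e^{it\mu_k}-e^{it\mu_l}|\longrightarrow0
\qquad(k,l\to\infty).
\]
Thus $(\mu_k)$ is a Cauchy sequence, and $\sum a_k$ converges by
Lemma~\ref{le:centre}.

\emph{The product.} If no $r_j(t)$ vanishes, then \eqref{eq:rec} gives
$S(F_j)=r_jS(F_{j-1})$ by induction. Therefore
\[
u_k=\frac{\gamma^{k-1}}{F_k}\prod_{j=2}^k\frac{r_j}{\gamma},
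\]
and \eqref{eq:product} follows as $k\to\infty$. Finally, the $u_k$ are
continuous, equal to $1$ at $t=0$, and converge locally uniformly. So on some
neighbourhood of $0$ none of them vanishes, and there
$r_j=S(F_j)/S(F_{j-1})\ne0$ for all $j\ge2$.
\end{proof}

\begin{ex}
The product \eqref{eq:product} is the limit of its partial products, and this
limit can be $0$. Take $f(F_2)=4$, $f(F_3)=7$, $f(F_j)=0$ for $j\ge4$, and
$t=\pi/5$. Then $r_3=\gamma^{-1}e^{2\pi i/5}$ and $r_j=-1/\gamma$ for all
$j\ge4$, so that $\varphi(\pi/5)=0$. In particular $r_j(t)$ need not tend to
$\gamma$. An argument based on these quotients has to treat such $t$
separately, whereas in the proof above they play no special role.
\end{ex}

\subsection{An Effective Version}\label{sec:eff}

Let $Q_G(h)=\sup_y\,(G(y+h)-G(y))$ be the concentration function of $G$.

\begin{theo}\label{th:eff}
Let $f$ be real-valued and Z-additive, let both series \eqref{eq:series}
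converge, and let $G$ be the distribution function of $f$. For
$F_L\le N<F_{L+1}$ put
\[
B=\sum_{j\ge2}\gamma^{-|j-L|}|f(F_j)|,\qquad
R_1=\Bigl|\sum_{j>L}f(F_j)\Bigr|,\qquad R_2=\sum_{j>L}f(F_j)^2.
\]
Then for all $T>0$, with an absolute implied constant,
\begin{equation}\label{eq:eff}
\|G_N-G\|_\infty\ll Q_G(1/T)+T(B+R_1)+T^2R_2.
\end{equation}
\end{theo}

This contains \cite[Theorem~8]{DV}, which assumes $\sum|f(F_j)|<\infty$ and
gives the bound
\begin{equation}\label{eq:DV}
Q_G(1/T)+\frac{\log N}{T}+T\sum_{j>J}|f(F_j)|,
\end{equation}
where $J=\lceil\log_\gamma(\sqrt5N)\rceil-2h+1\ge1$ and
$h=\lceil\log_\gamma(T\log T)\rceil$. Indeed, for $N\ge2$ that bound is
trivial unless $T\ge3$. In this case $\gamma^h\ge T$, and
$J\le L-2h+2\le L$ because $\sqrt5N<\gamma^{L+1}$. The terms of $B$ with
$j\le J$ thus contribute $O(T^{-2}\max_j|a_j|)$. The rest of $B$, as well as
$R_1$ and $\sqrt{R_2}$, is at most $\sum_{j>J}|a_j|$. Since the left-hand side
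of \eqref{eq:eff} is at most $1$, we may replace $T^2R_2$ by $T\sqrt{R_2}$. We
obtain \eqref{eq:DV} with the constant $\max_j|f(F_j)|$ in place of $\log N$.

As in \cite{DV}, we use the Berry--Esseen inequality \cite[Lemma~1.47]{E}: any
two distribution functions $G$, $\tilde G$ with characteristic functions
$\varphi$, $\tilde\varphi$ satisfy
\begin{equation}\label{eq:BE}
\|\tilde G-G\|_\infty\ll Q_G(1/T)
+\int_{-T}^T\frac{|\tilde\varphi(t)-\varphi(t)|}{|t|}\,\mathrm dt\qquad(T>0),
\end{equation}
with an absolute implied constant.

\begin{proof}[Proof of Theorem~\ref{th:eff}]
We compare both $\varphi_N$ and $\varphi$ with $w_L$. By \eqref{eq:rec} we have
$F_{k+1}(u_{k+1}-u_k)=F_{k-1}(z_ku_{k-1}-u_k)$. As $F_{k+1}\ge2F_{k-1}$, this
gives
\begin{equation}\label{eq:contr}
\Delta_{k+1}\le\tfrac12\bigl(\Delta_k+|ta_k|\bigr),\qquad\Delta_2=0.
\end{equation}
Hence $X=\sum_{k=2}^L\gamma^{k-L}\Delta_k$ satisfies
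$X\le\frac\gamma2(X+|t|B)$, and so $\Delta_L\le X\ll|t|B$. We apply
Lemma~\ref{le:N} with $c=u_L$, use $|u_k-u_L|\le\sum_{k<j\le L}\Delta_j$, and
interchange the summations. This yields
\[
|\varphi_N-w_L|\le|\varphi_N-u_L|+\Delta_L\ll X+|t|B\ll|t|B.
\]

The sum $Y=\sum_{k\ge L}\Delta_k^2$ is finite by Lemma~\ref{le:energy}. By
\eqref{eq:contr} we have $\Delta_{k+1}^2\le\frac12(\Delta_k^2+t^2a_k^2)$, and
summation over $k\ge L$ gives $Y\le2\Delta_L^2+t^2\sigma_L^2$. Furthermore
$\sigma_L^2\le B^2+R_2$, and $|\mu-\mu_L|\ll B+R_1$ by the asymptotic formula
for $\rho_k$. Thus \eqref{eq:step} shows that
\[
|\varphi-w_L|\le|t|\,|\mu-\mu_L|+|v-v_L|
\ll|t|(B+R_1)+t^2\sigma_L^2+Y\ll|t|(B+R_1)+t^2(B^2+R_2).
\]
Consequently
\[
|\varphi_N-\varphi|\ll|t|(B+R_1)+t^2R_2
\]
if $|t|B\le1$, and for $|t|B>1$ this estimate is trivial. Inserting it into
\eqref{eq:BE} proves \eqref{eq:eff}.
\end{proof}

\section{$q$-Ary and Cantor Digital Expansions}\label{sec:cantor}

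For independent digits the recurrence already has order one, and only the
analogues of Lemmas~\ref{le:centre} and~\ref{le:N} are needed. The argument is
then close to those of \cite{D,DV}; we include it to cover the corresponding
effective theorems.

Let $q_0=1$ and $q_{k+1}=b_kq_k$ with integers $2\le b_k\le b$. The $q$-ary
case is $b_k=q$. Let $f$ be real-valued with $f(0)=0$ and
$f(\sum d_kq_k)=\sum f(d_kq_k)$ for digits $0\le d_k<b_k$, and put
\[
m_k=\frac1{b_k}\sum_{0\le d<b_k}f(dq_k),\qquad
\alpha_k=\max_{0\le d<b_k}|f(dq_k)|.
\]
By \cite{D,Co}, $f$ has a distribution function $G$ precisely when $\sum m_k$
and $\sum\alpha_k^2$ converge.

\begin{theo}\label{th:cantor}
If these two series converge and $q_L\le N<q_{L+1}$, then for all $T>0$
\[
\|G_N-G\|_\infty\ll_b Q_G(1/T)+\sum_{k\le L}\frac{q_k}{q_L}\log(1+T\alpha_k)
+T\Bigl|\sum_{k>L}m_k\Bigr|+T^2\sum_{k>L}\alpha_k^2.
\]
\end{theo}

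\begin{proof}
Now let $u_k=S(q_k)/q_k$ and $\eta_k=\min\{2,|t|\alpha_k\}$. We have
$u_{k+1}=\chi_ku_k$, where $\chi_k=b_k^{-1}\sum_{d<b_k}e^{itf(dq_k)}$ satisfies
$|\chi_k-1|\le\eta_k$ and $|\chi_k-e^{itm_k}|\le t^2\alpha_k^2$. The second
bound gives
\[
|\varphi-u_{L+1}|\le|t|\,\Bigl|\sum_{k>L}m_k\Bigr|+t^2\sum_{k>L}\alpha_k^2.
\]
If $n=dq_k+M$ with $0\le d<b_k$ and $0\le M<q_k$, then omitting the
contribution of the $k$-th digit changes each term of $S(n)$ by at most
$\eta_k$ and turns the sum into $dq_ku_k+S(M)$. Therefore
\[
|S(n)-nu_{k+1}|\le|S(M)-Mu_k|+2q_{k+1}\eta_k.
\]
By iteration, $|\varphi_N-u_{L+1}|\le2b\sum_{k\le L}\eta_kq_k/q_L$. It remains
to apply \eqref{eq:BE} and
$\int_0^T\eta_k\,\mathrm dt/t\ll\log(1+T\alpha_k)$.
\end{proof}

\begin{rem}
Let $T\ge3$ and $h=\lceil\log_a(T\log T)\rceil\le L$, where $a=\min_kb_k$. The
terms with $k\le L-h$ contribute $O_f(1/T)$, and $Q_G(1/T)\gg_f1/T$. For the
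other terms we use $\log(1+x)\le x$ and $\sum_{k\le L}q_k\le2q_L$. Replacing
the last term of Theorem~\ref{th:cantor} by its square root, as before, we get
\[
\|G_N-G\|_\infty\ll_{b,f} Q_G(1/T)+T\Bigl|\sum_{k>L}m_k\Bigr|
+T\Bigl(\sum_{k>L-h}\alpha_k^2\Bigr)^{1/2}.
\]
For $T<3$ the first term alone is $\gg_f1$. We thus recover
\cite[Theorems~2 and~6]{DV}, without the factor $\sqrt h$ in the last term.
The implied constant depends on $f$, as it does in the proofs given there.
\end{rem}

\end{document}
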